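\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbb{F}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Arf}{Arf}

\title{Satellite homomorphisms of winding number zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

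\begin{abstract}
Hedden conjectured that the only endomorphisms of the knot concordance group given by satellite operations are zero, the identity and reversal. In winding number zero, this predicts that a satellite homomorphism sends every knot to a slice knot. We prove, with no hypothesis on the pattern, that it sends every knot to one which neither Casson-Gordon invariants nor the higher-order signature method can distinguish from a slice knot. First, we show that its image consists of $(1.5)$-solvable knots. We then show that each knot in its image bounds a 4-manifold with the signature and Blanchfield duality properties of a slice disc exterior, at all orders simultaneously. Finally, we establish the topological conjecture for every winding number zero pattern on certain genus one knots, including non-homomorphisms with isotropic axis whose images lie arbitrarily deep in the solvable filtration.
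\end{abstract}

\maketitle

\section{Introduction}

A pattern $P$ is a knot in a solid torus. Tying the solid torus into a knot $K$ produces the satellite $P(K)$, and this operation descends to the smooth and topological concordance groups $\C_s$ and $\C_t$. It is expected that it almost never respects connected sum.

\begin{conj}[Hedden, see \cite{HPC21}]\label{conj:hedden}
If a pattern induces a homomorphism of the concordance group, then this homomorphism is zero, the identity, or reversal.
\end{conj}

In the smooth category, Gompf showed that Whitehead doubling is not a homomorphism \cite{Gom86}. More general obstructions come from linking numbers in branched covers \cite{LMP22, CaK23} and from the $\tau$-invariant \cite{Mil19, Eld26}. The former settle the conjecture when the winding number is even and not divisible by $8$ \cite{JKM23}.

This paper concerns winding number zero, where the conjecture says that a homomorphism must vanish. We describe $P$ by the knot $R=P(U)$ together with its \emph{axis}, the unknot $\eta$ whose exterior is the solid torus. Miller \cite{Mil19} found the first topological obstructions. She used Casson-Gordon signatures to show that $P$ is not a homomorphism if the lifts of $\eta$ generate the nontrivial first homology of a branched cover of $R$ of prime degree, and she gave further examples deep in the solvable filtration $\{\F_n\}$ of Cochran-Orr-Teichner \cite{COT03}. Cha and Kim \cite[Theorem B]{CK24} then proved that neither $P$ nor any of its iterates is a homomorphism if the Blanchfield pairing $\Bl(\eta,\eta)$ is nonzero.

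These arguments exploit a nonzero pairing of an axis with itself, and for a good reason. If $\eta$ is isotropic, then the linking forms of $P(K\#J)\#-P(K)\#-P(J)$ can have metabolizers that identify the three copies of $\eta$. For such a metabolizer the contributions of $K$ and $J$ cancel, however large their signatures are.

We give obstructions that require no condition on the axis. Our first result says that whenever Casson-Gordon invariants show that $P$ is not the zero map, it is not a homomorphism.

\begin{theoremalph}\label{thm:A}
Let $P$ be a winding number zero pattern that induces a homomorphism on $\C_s$ or on $\C_t$. Then $P(K)$ is $(1.5)$-solvable for every knot $K$, and is $(2)$-solvable if $\Arf(K)=0$. In particular, the Casson-Gordon obstructions to sliceness vanish for every $P(K)$.
\end{theoremalph}

Deeper in the filtration, knots are shown not to be slice by the method of higher-order signatures \cite{COT03, CT07, CHL09, CHL11, Cha14}. The method rests on two properties of a slice disc exterior. Von Neumann $\rho$-invariants vanish for solvable representations that extend over it, and the classes that die in it are isotropic for the higher-order Blanchfield forms. We call a 4-manifold with these two properties a \emph{signature null-bordism}; see Definition~\ref{defn:null} for the precise statement.

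\begin{theoremalph}\label{thm:B}
Let $P$ be a winding number zero pattern that induces a homomorphism on $\C_s$ or on $\C_t$. Then $P(K)$ has a signature null-bordism for every knot $K$.
\end{theoremalph}

Thus the winding number zero case of Conjecture~\ref{conj:hedden} holds as far as this method can see, at every order. Both theorems use only one relation, $P(K\#K)\sim P(K)\#P(K)$, with $K$ a sum of sufficiently many trefoils. They therefore apply to any pattern that is a homomorphism on the cyclic subgroup generated by the trefoil; Miller asked about restrictions to cyclic subgroups in \cite{Mil19}.

For some knots $R$ these results are enough to decide the conjecture, whatever the axis.

\begin{theoremalph}\label{thm:C}
For every $n\geq 0$ there is a genus one ribbon knot $R$ with the following properties.
\begin{enumerate}
\item Every winding number zero pattern with $P(U)=R$ that induces a homomorphism on $\C_t$ induces the zero map.
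\item There is a winding number zero pattern with $P(U)=R$ which is not a homomorphism on $\C_t$, although its image lies in $\F_{n+1}$ and its axis satisfies $\Bl(\eta,\eta)=0$.
\end{enumerate}
\end{theoremalph}

Our approach is to use the hypothetical concordance as a building block, rather than to obstruct it. It gives a 4-manifold whose boundary contains three copies of the exterior of $R$. A signature argument of the kind used in \cite{CT07, Mil19, CK24} shows that if one of the three axes dies in a suitable solvable quotient, then so do the others. We then glue two of the three copies to each other. The gluing gives a second relation between their axes, and we can vary it independently of the first. For Theorem~\ref{thm:A} we vary it by a twist along the meridian, as in Zeeman's twist-spinning \cite{Zee65}. For Theorem~\ref{thm:B} we keep the loop created by the gluing as a new variable. What remains is a null-bordism of the third copy in which the axis makes no contribution.

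We do not prove Conjecture~\ref{conj:hedden} in winding number zero, which would require the construction of slice discs. We also do not show that the image of a homomorphism lies in $\F_n$ for $n>2$; see Remark~\ref{rem:limit}. Our results say nothing about other winding numbers, or about the smooth behavior of patterns whose images are topologically slice.

\section*{Conventions and notation}

Manifolds are compact and oriented, and 4-manifolds and concordances are topological. We write $X(J)$ for the exterior of a knot $J$ and $M(J)$ for its zero surgery. The mirror reverse of $J$ is $-J$. We identify $X(-J)$ with $-X(J)$, an identification that preserves oriented meridians. If $H_1(Y)\cong\Z$, then $\A(Y)=H_1(Y;\Z[t^{\pm1}])$ is the Alexander module of $Y$. The derived series of a group $\pi$ is written $\pi^{(k)}$.

Throughout, $P$ has winding number zero, $R=P(U)$, and $\eta$ is the axis. The manifold $M(P(K))$ is obtained from $M(R)$ by \emph{infection}: we replace $\nu(\eta)$ with $X(K)$, so that the meridian of $K$ becomes the zero-framed longitude of $\eta$. Collapsing $X(K)$ to a solid torus gives a degree one map $M(P(K))\to M(R)$.

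Let $T$ be the right-handed trefoil, and let $mT$ be the sum of $m$ copies of $T$. We say that $P$ is \emph{additive on trefoils} if $P(2mT)$ is concordant to $P(mT)\#P(mT)$ for arbitrarily large even $m$. A pattern that induces a homomorphism on $\C_s$ or $\C_t$ has this property.

\section{A metabelian obstruction}\label{sec:metabelian}

We first recall the solvable filtration \cite{COT03}. Let $V$ be a spin 4-manifold with $\partial V=M(J)$ such that $H_1(\partial V)\to H_1(V)$ is an isomorphism, and let $\pi=\pi_1(V)$. An \emph{$(n)$-Lagrangian} is a family of classes in $H_2(V;\Z[\pi/\pi^{(n)}])$ on which the equivariant intersection and self-intersection forms vanish, and whose images form a basis of a half-rank summand of $H_2(V)$. The knot $J$ is \emph{$(n)$-solvable} if there is such a $V$ with two dual $(n)$-Lagrangians. It is \emph{$(n.5)$-solvable} if there is such a $V$ with an $(n+1)$-Lagrangian and a dual $(n)$-Lagrangian. The Casson-Gordon obstructions vanish for $(1.5)$-solvable knots \cite[Theorem 9.11]{COT03}.

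A \emph{hyperbolic system} in $V$ is a collection of closed embedded surfaces $L_i,D_i$ with trivial normal bundles that represent a basis of $H_2(V)$, and that are disjoint except that $L_i$ meets $D_i$ transversely in one point. Suppose that $H_1(\partial V)\to H_1(V)$ is an isomorphism and that $V$ has a hyperbolic system. Then $V$ is spin, since its intersection form is even and $H_1(V)$ is torsion-free. If the fundamental groups of the surfaces map into $\pi^{(n)}$, then $J$ is $(n)$-solvable.

If $\Arf(K)=0$, then $M(K)$ bounds a 4-manifold $V(K)$ that has a hyperbolic system and whose fundamental group is infinite cyclic, generated by the meridian. One obtains it from a $(0)$-solution by surgery on loops, as in the proof of \cite[Proposition 3.1]{COT04}.

Theorem~\ref{thm:A} follows from a statement about the pattern itself.

\begin{prop}\label{prop:solution}
Suppose that $P$ is additive on trefoils. Then $M(R)$ bounds a 4-manifold $V$ with a hyperbolic system such that $H_1(M(R))\to H_1(V)$ is an isomorphism, and such that $\pi_1(V)^{(2)}$ contains both $\eta$ and the images of the fundamental groups of all the surfaces.
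\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:A}, assuming Proposition~\ref{prop:solution}]
Given a 4-manifold $B$ bounded by $M(K)$, glue it to $V$ by identifying the surgery solid torus in $M(K)$ with $\nu(\eta)$, taking the meridian of $K$ to the zero-framed longitude of $\eta$. The result $V_B$ has boundary $M(P(K))$.

If $\Arf(K)=0$, take $B=V(K)$. Then $\pi_1(V_B)=\pi_1(V)$, and by Mayer-Vietoris the two hyperbolic systems together form a hyperbolic system in $V_B$. The fundamental groups of the new surfaces map into $\langle\eta\rangle$. Hence $P(K)$ is $(2)$-solvable.

For arbitrary $K$, take $B$ to be the zero trace of $K$. Then $\pi_1(V_B)$ is the quotient of $\pi_1(V)$ by the normal closure of $\eta$, and $H_1(\partial V_B)\to H_1(V_B)$ is an isomorphism. Let $\Sigma\subset B$ be a capped-off Seifert surface. Let $\Delta\subset B$ be the cocore of the 2-handle, which has boundary $\eta$ and meets $\Sigma$ once. A basis of $H_2(V_B)$ is given by the $L_i$, the $D_i$, the surface $\Sigma$, and the union of $\Delta$ with a Seifert surface for $\eta$ in $X(R)$. Each of these has self-intersection zero, so $V_B$ is spin. Since $B$ is simply connected, the $L_i$ and $\Sigma$ form a $(2)$-Lagrangian.

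Because $\eta\in\pi_1(V)^{(2)}$, it bounds a 2-chain in the infinite cyclic cover of $V$. Adding a lift of $\Delta$ gives a class $d\in H_2(V_B;\Z[t^{\pm1}])$ whose equivariant intersection with $\Sigma$ is $1$. After subtracting multiples of the $D_i$ and $L_i$, we may assume that $d$ is orthogonal to all of them. The equivariant intersection of $d$ with itself is a symmetric Laurent polynomial whose value at $1$ is even, so it has the form $a(t)+a(t^{-1})$. We make it zero by subtracting a multiple of $\Sigma$. Over $\Z[t^{\pm1}]$ this forces the self-intersection to vanish as well. Now the $D_i$ and $d$ form a dual $(1)$-Lagrangian, so $P(K)$ is $(1.5)$-solvable.
\end{proof}

To prove Proposition~\ref{prop:solution} we use the von Neumann $\rho$-invariant. It assigns a real number $\rho(M,\phi)$ to a closed 3-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\Gamma$. It depends only on the kernel of $\phi$, and changes sign with the orientation of $M$. If $\phi$ extends over a 4-manifold bounded by $M$, then $\rho(M,\phi)$ is the $L^2$-signature of this manifold minus its ordinary signature.

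Call a group \emph{admissible} if, for some prime $p$, it has a finite normal series whose successive quotients are abelian and have no torsion prime to $p$. Every element of such a group has infinite order or order a power of $p$. If the quotients are torsion-free, the group is called \emph{poly-torsion-free-abelian}, or PTFA. Both classes are closed under taking subgroups.

For a knot $K$ with Tristram-Levine signature function $\sigma_K$, let $r_K(d)$ be the average of $\sigma_K$ over the $d$th roots of unity, and let $r_K(\infty)$ be its average over the circle. Thus $r_K(1)=0$. We need three known facts.

\begin{thm}\label{thm:rho}
\leavevmode
\begin{enumerate}
\item \cite{ChG85} For every closed 3-manifold $M$ there is a constant $C_M$ such that $|\rho(M,\phi)|\leq C_M$ for all $\phi$.
\item \cite[Proposition 3.2]{COT04}, \cite[Lemma 8.7]{CO12}, \cite[Section 4]{Cha14} Let $M'$ be obtained from $M$ by infection along $\eta$ with $K$, and let $f\colon M'\to M$ be the degree one map. If $\phi(\eta)$ has order $d$, where $d$ is $1$, a prime power or $\infty$, then
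\[\rho(M',\phi\circ f_*)=\rho(M,\phi)+r_K(d).\]
\item \cite[Theorem 1.2]{Cha14}, \cite[Lemma 6.8]{CO12} If $\Gamma$ is admissible and $\phi\colon\pi_1(M(J))\to\Gamma$ extends over the exterior of a slice disc for $J$, then $\rho(M(J),\phi)=0$.
\end{enumerate}
\end{thm}

We now construct our building block. Suppose that $P$ is additive on trefoils. Put $R_0=R$ and $R_1=R_2=-R$, and let $\eta_i\subset X(R_i)$ be the three copies of the axis. Let $C$ be the constant of Theorem~\ref{thm:rho}(1) for $M(R_0\#R_1\#R_2)$. Fix an even $m>3C$ for which
\[P(2mT)\#-P(mT)\#-P(mT)\]
is slice, and let $Y_0$ be the exterior of a slice disc. Then $\partial Y_0$ is obtained from $M(R_0\#R_1\#R_2)$ by infection along the $\eta_i$ with the knots $K_0=2mT$ and $K_1=K_2=-mT$, all of which have Arf invariant zero.

Let $Y$ be obtained from $Y_0$ by gluing on a suitably oriented copy $V_i$ of $V(K_i)$ along $X(K_i)$, for $i=0,1,2$. This replaces each $X(K_i)$ in the boundary by a solid torus, so
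\[\partial Y=M(R_0\#R_1\#R_2).\]
The group $\pi_1(V_i)$ is generated by $\eta_i$. The homology of $(V_i,X(K_i))$ is concentrated in degree two, where it equals $H_2(V_i)$. Since $Y_0$ is a homology circle, it follows that $H_1(\partial Y)\to H_1(Y)$ is an isomorphism, and that the hyperbolic systems of the $V_i$ together form a hyperbolic system in $Y$.

\begin{lem}\label{lem:all}
Let $\phi\colon\pi_1(Y)\to\Gamma$ be a homomorphism to an admissible group. If $\phi$ kills one of $\eta_0,\eta_1,\eta_2$, then it kills all three, and $\rho(\partial Y,\phi)=0$.
\end{lem}

\begin{proof}
Let $d_i$ be the order of $\phi(\eta_i)$. Since each $\pi_1(V_i)$ is cyclic, the restriction of $\phi$ to $\partial Y_0$ is the composite of the degree one map $\partial Y_0\to\partial Y$ with the restriction of $\phi$ to $\partial Y$. Writing $a(d)=-r_T(d)$, Theorem~\ref{thm:rho} gives
\begin{equation}\label{eq:balance}
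m\big(2a(d_0)-a(d_1)-a(d_2)\big)=\rho(\partial Y,\phi),
\end{equation}
and the right side has absolute value less than $m/3$.

We have $a(1)=0$ and $a(\infty)=4/3$. If $d>1$ is a prime power, then $a(d)$ is $2/d$ times the number of integers between $d/6$ and $5d/6$. This equals $1$, $4/3$, $3/2$, $8/5$ for $d=2,3,4,5$, and is within $2/d$ of $4/3$ in general. Hence $1\leq a(d_i)\leq 5/3$ whenever $d_i\neq1$.

Suppose that some but not all of the $d_i$ equal $1$. If $d_0=1$, then the left side of \eqref{eq:balance} is at most $-m$. If $d_0\neq1$, then it is at least $m(2-5/3)=m/3$. Both are impossible. So if one $d_i$ equals $1$ then all do, and \eqref{eq:balance} gives $\rho(\partial Y,\phi)=0$.
\end{proof}

Each $\eta_i$ is null-homologous, so a choice of lift to the infinite cyclic cover determines a class in $\A(Y)$.

\begin{lem}\label{lem:module}
The classes $\eta_0,\eta_1,\eta_2$ all generate the same submodule of $\A(Y)$.
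\end{lem}

\begin{proof}
Let $B$ be the quotient of $\A(Y)$ by the submodule generated by $\eta_i$, and suppose that $\eta_j\neq0$ in $B$. Choose a maximal ideal $\mathfrak m$ of $\Z[t^{\pm1}]$ that contains the annihilator of $\eta_j\in B$. As $B$ is finitely generated, Krull's intersection theorem gives an $n$ with $\eta_j\notin\mathfrak m^nB$. The field $\Z[t^{\pm1}]/\mathfrak m$ is finite, so $B/\mathfrak m^nB$ is a finite $p$-group for some prime $p$. Therefore $(B/\mathfrak m^nB)\rtimes\Z$ is an admissible quotient of $\pi_1(Y)$ in which $\eta_i$ dies and $\eta_j$ does not. This contradicts Lemma~\ref{lem:all}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solution}]
We use the following operation. Let $Y'$ and $Y''$ have boundaries $M(J\#J')$ and $-M(J')$, and suppose that both boundary inclusions are isomorphisms on $H_1$. Since $M(J\#J')=X(J)\cup X(J')$, we may glue $Y''$ to $Y'$ along $X(J')$. We call this \emph{capping off $J'$}. The result has boundary $M(J)$. Since $X(J')$ is a homology circle, the boundary inclusion is again an isomorphism on $H_1$, and the second homology is $H_2(Y')\oplus H_2(Y'')$.

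The knot $R_0\#R_1=R\#-R$ bounds a slice disc with exterior $X(R)\times I$, in which $\eta_0$ and $\eta_1$ are homotopic. Choose their lifts in $X(R_0\#R_1)$ so that they are equal in $\A(X(R)\times I)$. By Lemma~\ref{lem:module} there is a $u\in\Z[t^{\pm1}]$ with
\[\eta_0=u\,\eta_1\quad\text{in }\A(Y).\]

Let $\tau$ be the homeomorphism of $X(R_0\#R_1)$ that is supported in a collar of the torus $\partial X(R_1)$ and twists this collar once in the direction of the meridian. With the appropriate sense of twisting, it acts on
\[\A(X(R_0\#R_1))=\A(X(R_0))\oplus\A(X(R_1))\]
by the identity on the first summand and by $t$ on the second. For $k=0,1$, let $Y^k$ be obtained from a copy of $Y$ by capping off $R_0\#R_1$ with $X(R)\times I$, using $\tau^k$ as the gluing map. Then $\partial Y^k=M(R_2)$, and $\eta_0=t^k\eta_1$ in $\A(Y^k)$. So the submodule of $\A(Y^k)$ generated by any one of the three axes is annihilated by $t^k-u$.

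Take a third copy of $Y$. Cap off $R_1$ with $-Y^0$ and $R_2$ with $-Y^1$, and call the result $V$. Then $\partial V=M(R)$, the boundary inclusion is an isomorphism on $H_1$, and the hyperbolic systems of the three copies of $Y$ form a hyperbolic system in $V$.

The last two gluings identify the axes $\eta_1$ and $\eta_2$ of the third copy with axes in $Y^0$ and $Y^1$. By Lemma~\ref{lem:module}, all nine axes therefore generate the same submodule $N$ of $\A(V)$. It is annihilated by $1-u$ and by $t-u$, and hence by $t-1$. It is also annihilated by the Alexander polynomial $\Delta_R(t)$, since it is generated by a class coming from $X(R)$. As $\Delta_R(1)=\pm1$, we conclude that $N=0$.

Thus all nine axes lie in $\pi_1(V)^{(2)}$. One of them is $\eta\subset\partial V$. Each surface of the hyperbolic system lies in a copy of some $V_i$, whose fundamental group is generated by one of the nine. This completes the proof.
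\end{proof}

\section{Higher-order obstructions}\label{sec:higher}

Let $\Gamma$ be a PTFA group, and let $\kk$ be $\Q$ or a finite prime field. The group ring $\Lambda=\kk\Gamma$ is an Ore domain, and we write $\K$ for its skew field of fractions. If a finite complex is a homology circle, and $\phi$ is a homomorphism from its fundamental group to $\Gamma$ that is nontrivial on a loop generating $H_1$, then the complex is acyclic over $\K$. This is a consequence of work of Strebel \cite{Str74}; see \cite[Proposition 2.10]{COT03} and \cite[Section 5]{Cha14}.

In particular, if $M=M(J)$ and $\phi\colon\pi_1(M)\to\Gamma$ is nontrivial on the meridian, then $M$ is acyclic over $\K$. The Bockstein $\beta\colon H^1(M;\K/\Lambda)\to H^2(M;\Lambda)$ is then an isomorphism. The \emph{higher-order Blanchfield form} \cite{COT03, Lei06} is
\[\Bl_\phi\colon H_1(M;\Lambda)\times H_1(M;\Lambda)\to\K/\Lambda,\qquad \Bl_\phi(x,y)=\langle\beta^{-1}PD(x),y\rangle.\]
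We regard homology groups as left modules, so that this form is linear in $y$ and conjugate-linear in $x$. A submodule is \emph{isotropic} if the form vanishes on it.

\begin{defn}\label{defn:null}
A \emph{signature null-bordism} for a knot $J$ is a connected 4-manifold $Z$ with boundary $M=M(J)$, in which the meridian has infinite order in $H_1(Z)$, and which has the following two properties.
\begin{enumerate}
\item[(N1)] If $\phi\colon\pi_1(Z)\to\Gamma$ is a homomorphism to an admissible group that sends the meridian to an element of infinite order, then $\rho(M,\phi)=0$.
\item[(N2)] If $\phi\colon\pi_1(Z)\to\Gamma$ is a surjection onto a PTFA group, and $\pi_1(Z)\to H_1(Z;\Q)$ factors through $\phi$, then for every $\kk$ the kernel of $H_1(M;\kk\Gamma)\to H_1(Z;\kk\Gamma)$ is isotropic.
\end{enumerate}
\end{defn}

A slice disc exterior is a signature null-bordism, by Theorem~\ref{thm:rho}(3) and the case $F=0$ of Lemma~\ref{lem:duality} below. Theorem~\ref{thm:B} is contained in the following statement.

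\begin{prop}\label{prop:null}
Suppose that $P$ is additive on trefoils. Then for every knot $K$, the satellite $P(K)$ has a signature null-bordism $Z$ such that $\pi_1(X(K))\to\pi_1(Z)$ is trivial. In particular, $R$ has a signature null-bordism in which $\eta$ is null-homotopic.
\end{prop}

We need two lemmas. The first is the usual duality argument of \cite{COT03, CHL09}, in the form we require.

\begin{lem}\label{lem:duality}
Let $Z$ be a 4-manifold with boundary $M=M(J)$, and let $\phi\colon\pi_1(Z)\to\Gamma$ be a homomorphism to a PTFA group that is nontrivial on the meridian. Suppose that $H_2(Z;\Lambda)$ contains a free submodule $F$ that spans $H_2(Z;\K)$ and on which the intersection form is hyperbolic. If $x$ lies in the kernel of $i_*\colon H_1(M;\Lambda)\to H_1(Z;\Lambda)$, then there is a homomorphism $f_x\colon H_1(Z;\Lambda)\to\K/\Lambda$ with
\[\Bl_\phi(x,y)=f_x(i_*y)\quad\text{for all }y\in H_1(M;\Lambda).\]
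\end{lem}

\begin{proof}
Choose $\tilde x\in H_2(Z,M;\Lambda)$ with $\partial\tilde x=x$. After subtracting the image of an element of $F$, we may assume that $\tilde x$ has zero intersection with $F$. Then $PD(\tilde x)\in H^2(Z;\Lambda)$ maps to zero in $H^2(Z;\K)=\Hom(H_2(Z;\K),\K)$. Hence $PD(\tilde x)=\beta\xi$ for some $\xi\in H^1(Z;\K/\Lambda)$. The restriction of $\xi$ to $M$ is $\pm\beta^{-1}PD(x)$, so evaluation of $\pm\xi$ is the required homomorphism.
\end{proof}

The second lemma says that two relations of a certain shape make a module invisible to Blanchfield forms. In the commutative case it is the familiar fact that a module supported in codimension two has no nonzero homomorphism to $\K/\Lambda$.

\begin{lem}\label{lem:small}
Let $\varepsilon\colon\Gamma\to\Z$ be a homomorphism from a PTFA group, let $\varepsilon(s)=1$, and put $\Lambda_0=\kk[\ker\varepsilon]$. Let $N$ be a $\Lambda$-module generated by an element $e$ such that
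\[ae=0\quad\text{and}\quad se=ue\]
for some $a,u\in\Lambda_0$ with $a\neq0$. Then $\Hom_\Lambda(N,\K/\Lambda)=0$.
\end{lem}

\begin{proof}
Let $\K_0\subset\K$ be the skew field of fractions of $\Lambda_0$. Conjugation by $s$ preserves $\Lambda_0$ and $\K_0$. We have $\Lambda=\bigoplus_j\Lambda_0s^j$, and clearing denominators shows that the powers of $s$ are left linearly independent over $\K_0$.

Let $q\in\K$ represent the image of $e$ under a homomorphism. Since $aq\in\Lambda$, we can write $q$ as a finite sum $\sum_jq_js^j$ with $q_j\in\K_0$. Suppose that $q\notin\Lambda$, and let $j$ be the largest index with $q_j\notin\Lambda_0$. The element $(s-u)q$ lies in $\Lambda$, so its coefficient of $s^{j+1}$, which is $sq_js^{-1}-uq_{j+1}$, lies in $\Lambda_0$. Since $uq_{j+1}\in\Lambda_0$, this gives $q_j\in\Lambda_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
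Let $Y$ be the manifold constructed in Section~\ref{sec:metabelian}. We have
\[\partial Y=X(R_0)\cup X(R_1)\cup X(R_2)\cup(S\times S^1),\]
where $S\subset\partial B^3$ is a pair of pants, the $S^1$ factor is the meridian, and the components of $\partial S$ are the three longitudes. Attach $B^3\times S^1$ to $Y$ along $S\times S^1$. The result $W$ has three boundary components $M_i=M(R_i)$, and $H_1(W)\cong\Z$ is generated by the meridian of any one of them.

Glue $M_0=M(R)$ to $M_1=-M(R)$ by the identity, and reverse the orientation. We obtain a 4-manifold $Z_0$ with boundary $-M_2=M(R)$, whose axis is $\eta_2$. Base all loops in $Y$. There is a loop $s$, crossing the gluing locus once, such that
\begin{equation}\label{eq:conj}
\eta_0=s\,\eta_1s^{-1}\quad\text{in }\pi_1(Z_0).
\end{equation}
The group $H_1(Z_0)\cong\Z^2$ has a basis consisting of the meridian and $s$.

Finally, let $Z$ be obtained by gluing the zero trace of $K$ to $Z_0$ along $\nu(\eta_2)$, as in the proof of Theorem~\ref{thm:A}. Then $\partial Z=M(P(K))$, and $\pi_1(Z)$ is the quotient of $\pi_1(Z_0)$ by the normal closure of $\eta_2$. In particular, $H_1(Z)=H_1(Z_0)$. The homomorphism $\pi_1(M(P(K)))\to\pi_1(Z)$ kills $\pi_1(X(K))$, and is the composite of the map induced by the degree one map to $M(R)$ with $\pi_1(M(R))\to\pi_1(Z)$.

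Let $\phi\colon\pi_1(Z)\to\Gamma$ be as in (N1) or (N2). We use the same letter for the homomorphisms that it induces on $Z_0$ and its subspaces. Since $\phi(\eta_2)=1$, Lemma~\ref{lem:all} shows that $\phi$ kills all three axes and that $\rho(\partial Y,\phi)=0$.

\smallskip
\emph{Proof of (N1).} Let $E\subset W$ be the union of $B^3\times S^1$ with a collar of $\partial Y$ in $Y$. It is a cobordism from $\partial Y$ to $M_0\sqcup M_1\sqcup M_2$. By excision, $(E,\partial Y)$ has the twisted homology of $(B^3,S)\times S^1$. This pair is $L^2$-acyclic, because the meridian has infinite order in $\Gamma$. So the $L^2$-signature of $E$ vanishes. Its ordinary signature vanishes too, since $H_2(E)$ is generated by the capped-off Seifert surfaces in the $M_i$. Therefore
\[\rho(M_0,\phi)+\rho(M_1,\phi)+\rho(M_2,\phi)=\rho(\partial Y,\phi)=0.\]
The first two terms cancel, because $M_0$ and $M_1$ are the same submanifold of $Z_0$ with opposite orientations. Hence $\rho(M(R),\phi)=0$. Theorem~\ref{thm:rho}(2), with $d=1$, now gives $\rho(M(P(K)),\phi)=0$.

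\smallskip
\emph{Proof of (N2).} Put $\Lambda=\kk\Gamma$. We identify $H_1(Z_0;\Lambda)$ with $G^{ab}\otimes\kk$, where $G$ is the kernel of $\phi$ on $\pi_1(Z_0)$ and $\Gamma$ acts by conjugation. Let $N\subset H_1(Z_0;\Lambda)$ be the submodule generated by $\eta_2$. Then
\[H_1(Z;\Lambda)=H_1(Z_0;\Lambda)/N.\]
Since $\phi$ is trivial on $X(K)$, the degree one map $M(P(K))\to M(R)$ is an isomorphism on homology with coefficients in $\Lambda$, and so preserves Blanchfield forms. It therefore suffices to prove that the preimage $I$ of $N$ in $H_1(M(R);\Lambda)$ is isotropic.

We first show that
\begin{equation}\label{eq:hom}
\Hom_\Lambda(N,\K/\Lambda)=0.
\end{equation}
Let $\Gamma_Y=\phi(\pi_1(Y))$, let $G_Y$ be the kernel of $\phi$ on $\pi_1(Y)$, and put
\[H=G_Y^{ab}\otimes\kk=H_1(Y;\kk\Gamma_Y).\]
Let $H_i\subset H$ be the submodule generated by $\eta_i$. The kernel of $G_Y\to H/H_i$ is normal in $\pi_1(Y)$. The corresponding quotient of $\pi_1(Y)$ is an extension of the PTFA group $\Gamma_Y$ by a subgroup of an $\kk$-vector space, so it is admissible. It kills $\eta_i$, and hence by Lemma~\ref{lem:all} it kills all three axes. Thus $H_0=H_1=H_2$. In particular, $N$ is generated by $\eta_1$, and $\eta_0=u\eta_1$ in $H$ for some $u\in\kk\Gamma_Y$.

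The homology circle $Y_0$ is acyclic over the skew field of fractions of $\kk\Gamma_Y$. Since $\phi$ is trivial on each $V_i$, the twisted homology of $(Y,Y_0)$ is concentrated in degree two. So $H$ is a torsion module, and $a\eta_1=0$ for some nonzero $a\in\kk\Gamma_Y$.

Because $\pi_1(Z)\to H_1(Z;\Q)$ factors through $\phi$, there is a homomorphism $\varepsilon\colon\Gamma\to\Z$ that vanishes on $\Gamma_Y$ and sends $\phi(s)$ to $1$. By \eqref{eq:conj}, we have $\phi(s)\eta_1=\eta_0=u\eta_1$ in $N$. Lemma~\ref{lem:small} now gives \eqref{eq:hom}.

Next we check that Lemma~\ref{lem:duality} applies to $Z_0$. The surfaces of the hyperbolic system of $Y$ lift to the $\Gamma$-cover, and span a free submodule $F\subset H_2(Z_0;\Lambda)$ on which the intersection form is hyperbolic. They form a basis of $H_2(Y,Y_0;\K)\cong H_2(Y;\K)$. The spaces $S\times S^1$, $B^3\times S^1$ and $M_0$ are all acyclic over $\K$, so $H_2(Y;\K)\to H_2(Z_0;\K)$ is an isomorphism by Mayer-Vietoris. Hence $F$ spans $H_2(Z_0;\K)$.

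Let $I_0\subset I$ be the kernel of $i_*\colon H_1(M(R);\Lambda)\to H_1(Z_0;\Lambda)$. Since the generator $\eta_2$ of $N$ lies in $M(R)$, we have $I/I_0\cong N$. Fix $y\in I$. For $x\in I_0$, Lemma~\ref{lem:duality} and \eqref{eq:hom} give
\[\Bl_\phi(x,y)=f_x(i_*y)=0,\]
because $i_*y\in N$. So the $\Lambda$-linear map $x\mapsto\overline{\Bl_\phi(x,y)}$ from $I$ to $\K/\Lambda$ factors through $I/I_0\cong N$. It is zero by a second application of \eqref{eq:hom}. Hence $I$ is isotropic.
\end{proof}

\begin{rem}\label{rem:limit}
The proof does not show that $N$ is zero. The relations in Lemma~\ref{lem:small} allow $N$ to be the trivial module $\kk$, as it would be if the axis became a nontrivial central element. In Section~\ref{sec:metabelian} the Alexander polynomial excluded this possibility, and we have no substitute for it at higher orders. For this reason we obtain a signature null-bordism, with first Betti number two, rather than an $(n)$-solution.
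\end{rem}

\section{Patterns on genus one knots}\label{sec:examples}

The knot $9_{46}$ bounds a genus one surface consisting of a disc and two unknotted, untwisted bands. Let $\alpha$ and $\beta$ be meridians of the bands, and let $R(A,B)$ be obtained by tying the bands into knots $A$ and $B$. This is infection along $\alpha$ and $\beta$. The Alexander module of $R(A,B)$ is
\[\Z[t^{\pm1}]/(t-2)\oplus\Z[t^{\pm1}]/(2t-1),\]
and the two summands are generated by $\alpha$ and $\beta$. The Blanchfield form satisfies $\Bl(\alpha,\alpha)=\Bl(\beta,\beta)=0$ and $\Bl(\alpha,\beta)\neq0$.

Cutting the band tied into $A$ gives a ribbon disc for $R(A,U)$, in whose exterior $\alpha$ is null-homotopic. The fundamental group of this exterior has two generators and one relation. The relation depends only on the homotopy class of the core of the band, and so is the same as for $9_{46}$. The group is therefore the metabelian group $\Z[1/2]\rtimes\Z$; see \cite{CP21}. Similarly, $R(U,B)$ is ribbon.

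We also use the following result of Cochran-Friedl-Teichner. It is the case of a single infection curve in \cite[Theorem 1.5]{CFT09}.

\begin{thm}\label{thm:cft}
If the axis of $P$ is null-homotopic in the exterior of a slice disc for $P(U)$, then $P(K)$ is topologically slice for every $K$.
\end{thm}

Fix $n\geq0$. Let $Q_1,\dots,Q_n$ be winding number zero patterns such that each $Q_i(U)$ is slice and each axis has nonzero Blanchfield pairing with itself. For example, one may use the stevedore knot with an axis that generates its Alexander module. Put $Q=Q_n\circ\dots\circ Q_1$, with $Q(J)=J$ if $n=0$. These are the compositions used in \cite{CHL11, Mil19}.

\begin{prop}\label{prop:examples}
There is a constant $C$, depending only on $Q$, with the following property. Let $J$ be a knot with $|r_J(\infty)|>C$, and let $P$ be any winding number zero pattern with $P(U)=R(Q(J),U)$. Then the following are equivalent.
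\begin{enumerate}
\item $P$ induces a homomorphism on $\C_t$.
\item The axis $\eta$ satisfies $\Bl(\eta,\alpha)=0$.
\item $P(K)$ is topologically slice for every $K$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:C}, assuming Proposition~\ref{prop:examples}]
Let $J$ be a sum of a large even number of trefoils, and put $R=R(Q(J),U)$. Part (1) is immediate. For part (2), take the axis to be $\beta$, so that $P(K)=R(Q(J),K)$. We have $\Bl(\beta,\beta)=0$, and $P$ is not a homomorphism because $\Bl(\beta,\alpha)\neq0$.

A winding number zero pattern on a slice knot maps $\F_k$ into $\F_{k+1}$ \cite{COT04, CHL11}. Since $J\in\F_0$, we have $Q(J)\in\F_n$. Applying the same fact to the slice knot $R(U,K)$ with axis $\alpha$ gives $P(K)\in\F_{n+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Let $C$ be the constant of Theorem~\ref{thm:rho}(1) for $M(R(Q(U),U))$, and write $R=R(Q(J),U)$. Clearly (3) implies (1).

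If (2) holds, then $\eta$ lies in the submodule generated by $\alpha$. So it dies in the Alexander module of the ribbon disc exterior described above. The fundamental group of this exterior is metabelian, so $\eta$ is null-homotopic there, and (3) follows from Theorem~\ref{thm:cft}.

Now assume (1). By Proposition~\ref{prop:null}, the knot $R$ has a signature null-bordism $Z$ in which $\eta$ is null-homotopic. Let $\pi=\pi_1(Z)$, and let $\pi_r^{(k)}$ be its rational derived series. Thus $\pi_r^{(0)}=\pi$, and $\pi_r^{(k+1)}$ is the kernel of
\[\pi_r^{(k)}\to H_1(Z;\Q\Gamma_k),\qquad\text{where }\Gamma_k=\pi/\pi_r^{(k)}.\]
The groups $\Gamma_k$ are PTFA, and (N1) and (N2) apply to them for all $k\geq1$.

We will use the following formula of Leidy \cite[Theorem 4.7]{Lei06}. Suppose that $A$ is $R$ or one of its companions, and that $\phi\colon\pi_1(M(R))\to\Gamma$ maps $\pi_1(X(A))$ onto an infinite cyclic subgroup of a PTFA group. Then on classes coming from the Alexander module of $A$, the form $\Bl_\phi$ is the image of the classical Blanchfield form of $A$ under the induced map $\Q(t)/\Q[t^{\pm1}]\to\K/\Q\Gamma$. This map is injective, because $\Q\Gamma$ is free over the group ring of the cyclic subgroup.

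If $\alpha\in\pi_r^{(2)}$, then both $\alpha$ and $\eta$ die in $H_1(Z;\Q\Gamma_1)$. By (N2) and the formula just recalled, $\Bl(\eta,\alpha)=0$, which is (2). So it remains to rule out the possibility that $\alpha\notin\pi_r^{(2)}$. We do so by the inductive argument of \cite{CHL09}.

For $1\leq j\leq n+1$, let $A_j=Q_{n+1-j}\circ\dots\circ Q_1(J)$, so that $A_1=Q(J)$ and $A_{n+1}=J$. The exteriors $X(A_j)$ are nested in $M(R)$. Let $a_j$ be the meridian of $A_j$. Then $a_1=\alpha$, and $a_{j+1}$ is the axis of the outermost pattern in $A_j$. Since $a_j$ normally generates $\pi_1(X(A_j))$, and $a_{j+1}$ lies in the commutator subgroup of this group, induction shows that $\pi_1(X(A_j))$ maps into $\pi^{(j)}$. Its image in $\Gamma_{j+1}$ is therefore abelian, and so is generated by $a_j$.

We claim that $a_j\notin\pi_r^{(j+1)}$ for all $j$. For $j=1$ this is our assumption. Suppose that it holds for some $j\leq n$. Then $X(A_j)$ maps onto an infinite cyclic subgroup of $\Gamma_{j+1}$. The classical pairing of $a_{j+1}$ with itself is nonzero, by the choice of the $Q_i$. By Leidy's formula, so is its pairing with itself in $H_1(M(R);\Q\Gamma_{j+1})$. By (N2), it does not die in $H_1(Z;\Q\Gamma_{j+1})$. That is, $a_{j+1}\notin\pi_r^{(j+2)}$, which proves the claim.

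Consequently $\phi\colon\pi\to\Gamma_{n+2}$ maps $\pi_1(X(J))$ onto an infinite cyclic group. Its restriction to $M(R)$ then factors through a homomorphism $\phi'$ defined on the fundamental group of $M(R(Q(U),U))$, and Theorem~\ref{thm:rho} gives
\[|\rho(M(R),\phi)|=|\rho(M(R(Q(U),U)),\phi')+r_J(\infty)|\geq|r_J(\infty)|-C>0.\]
This contradicts (N1).
\end{proof}

We close with the question left open by Remark~\ref{rem:limit}. A positive answer would reduce the topological winding number zero case of Conjecture~\ref{conj:hedden} to the problem of whether a knot that is $(n)$-solvable for all $n$ must be topologically slice.

\begin{quest}
If a winding number zero pattern induces a homomorphism, must its image lie in $\F_n$ for every $n$?
\end{quest}

\begin{thebibliography}{COT03}

\bibitem[CaK23]{CaK23}
P.~Cahn and A.~Kjuchukova.
Linking in cyclic branched covers and satellite (non)-homomorphisms.
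arXiv:2308.05856, 2023.

\bibitem[CFT09]{CFT09}
T.~D. Cochran, S.~Friedl, and P.~Teichner.
New constructions of slice links.
{\em Comment. Math. Helv.}, 84:617--638, 2009.

\bibitem[Cha14]{Cha14}
J.~C. Cha.
Amenable $L^2$-theoretic methods and obstructions to knot concordance.
{\em Int. Math. Res. Not. IMRN}, (17):4768--4803, 2014.

\bibitem[ChG85]{ChG85}
J.~Cheeger and M.~Gromov.
Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss-Bonnet theorem for open manifolds.
{\em J. Differential Geom.}, 21:1--34, 1985.

\bibitem[CHL09]{CHL09}
T.~D. Cochran, S.~Harvey, and C.~Leidy.
Knot concordance and higher-order Blanchfield duality.
{\em Geom. Topol.}, 13:1419--1482, 2009.

\bibitem[CHL11]{CHL11}
T.~D. Cochran, S.~Harvey, and C.~Leidy.
Primary decomposition and the fractal nature of knot concordance.
{\em Math. Ann.}, 351:443--508, 2011.

\bibitem[CK24]{CK24}
J.~C. Cha and T.~Kim.
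Iterated satellite operators on the knot concordance group.
arXiv:2402.04629, 2024.

\bibitem[CO12]{CO12}
J.~C. Cha and K.~E. Orr.
$L^2$-signatures, homology localization, and amenable groups.
{\em Comm. Pure Appl. Math.}, 65:790--832, 2012.

\bibitem[COT03]{COT03}
T.~D. Cochran, K.~E. Orr, and P.~Teichner.
Knot concordance, Whitney towers and $L^2$-signatures.
{\em Ann. of Math. (2)}, 157:433--519, 2003.

\bibitem[COT04]{COT04}
T.~D. Cochran, K.~E. Orr, and P.~Teichner.
Structure in the classical knot concordance group.
{\em Comment. Math. Helv.}, 79:105--123, 2004.

\bibitem[CP21]{CP21}
A.~Conway and M.~Powell.
Characterisation of homotopy ribbon discs.
{\em Adv. Math.}, 391:107960, 2021.

\bibitem[CT07]{CT07}
T.~D. Cochran and P.~Teichner.
Knot concordance and von Neumann $\rho$-invariants.
{\em Duke Math. J.}, 137:337--379, 2007.

\bibitem[Eld26]{Eld26}
A.~Eldridge.
The Ozsv\'ath-Szab\'o tau-invariant of braided satellites.
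arXiv:2606.10351, 2026.

\bibitem[Gom86]{Gom86}
R.~E. Gompf.
Smooth concordance of topologically slice knots.
{\em Topology}, 25:353--373, 1986.

\bibitem[HPC21]{HPC21}
M.~Hedden and J.~Pinz\'on-Caicedo.
Satellites of infinite rank in the smooth concordance group.
{\em Invent. Math.}, 225:131--157, 2021.

\bibitem[JKM23]{JKM23}
R.~Johanningsmeier, H.~Kim, and A.~N. Miller.
A partial resolution of Hedden's conjecture on satellite homomorphisms.
arXiv:2308.06890, 2023.

\bibitem[Lei06]{Lei06}
C.~Leidy.
Higher-order linking forms for knots.
{\em Comment. Math. Helv.}, 81:755--781, 2006.

\bibitem[LMP22]{LMP22}
T.~Lidman, A.~N. Miller, and J.~Pinz\'on-Caicedo.
Linking number obstructions to satellite homomorphisms.
arXiv:2207.14198, 2022.

\bibitem[Mil19]{Mil19}
A.~N. Miller.
Homomorphism obstructions for satellite maps.
arXiv:1910.03461, 2019.

\bibitem[Str74]{Str74}
R.~Strebel.
Homological methods applied to the derived series of groups.
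{\em Comment. Math. Helv.}, 49:302--332, 1974.

\bibitem[Zee65]{Zee65}
E.~C. Zeeman.
Twisting spun knots.
{\em Trans. Amer. Math. Soc.}, 115:471--495, 1965.

\end{thebibliography}

\end{document}
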